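\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{^{(1)}}
\newcommand{\two}{^{(2)}}
\newcommand{\bim}[1]{{}_{#1}\M_{#1}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Module categories of bialgebroids: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Fix a commutative ring $k$. Mitchell's theorem \cite{Mitchell} recognizes the
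module categories $\M_A$ among the cocomplete Abelian $k$-linear categories by
the presence of a small projective generator. Lifting the tensor product of
$k$-modules to $\M_A$ amounts to making $A$ a bialgebra \cite{Pareigis}, and
lifting that of $R$-bimodules amounts to making it a bialgebroid over $R$
\cite[Theorem 5.1]{Sch:Bial}. Szlach\'anyi joined these two themes in
\cite[Theorem 5.5]{Sz:MM}. He characterized the monoidal categories of modules
over bialgebroids in three ways: by a monadic functor to bimodules, by a
generator which is a strong comonoid, and by the invertibility of a single map.
We give a short, self-contained proof of this result, which is
Theorem~\ref{thm:main} below.

The original proof consists of six implications. It imports the monadic
characterization from the bimonad theory of \cite{Sz:EM} and leaves the
bialgebroid axioms to the reader. The simplest complete proof that we can
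assemble from the literature combines it with \cite{Sz:Adj}, where the axioms
are checked and bimonads can be avoided. Besides the construction of the
bialgebroid, that proof needs four separate arguments:
\begin{itemize}
\item Mitchell's theorem;
\item the identification of left adjoint monads with algebras, followed by a
transport of the monoidal structure \cite[Theorem 5.1]{Sz:Adj};
\item a passage from the generator to all objects, first through coproducts
and then through cokernels \cite[Proposition 5.3]{Sz:MM};
\item the construction of internal homs for modules over a bialgebroid
\cite{Sch:Duals}.
\end{itemize}
We replace all four by the one formula $Lc\cong\Hom(g,c)\otimes_{\End g}Lg$
for cocontinuous functors $L$, which is derived in Section~\ref{sec:cocont}
from a triangle identity. The theorem then becomes a cycle of four short
implications. No monad has to be computed and no monoidal structure has to be
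transported. The Abelian hypothesis is used only to see that a faithful functor
reflects isomorphisms.

The gain is one of economy, and the ingredients are not ours. The formula is
that of Eilenberg \cite{Eilenberg} and Watts \cite{Watts}. That Mitchell's
theorem needs no exactness assumptions is known from Bunge \cite{Bunge}; see
also \cite[Chapter 5]{Kelly}. The two statements of Section~\ref{sec:end} are
due to Szlach\'anyi \cite[Sections 2 and 4]{Sz:Adj}. We prove them in full, and
shorten the second proof by first establishing the linearity of the monoidal
structure maps and then reading off the axioms, in the manner of Pareigis and
Schauenburg. The example in Section~\ref{sec:ex} is not part of the proof. It
shows that closedness in the theorem must be two-sided.

\section{Bialgebroids and strong comonoids}

Algebras, bimodules, categories and functors are over $k$, and monoidal
products are $k$-bilinear. Coherence isomorphisms are suppressed and composition
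is written as juxtaposition. A monoidal category $\langle\C,\boxtimes,e\rangle$
is \emph{closed} if all the functors $c\boxtimes-$ and $-\boxtimes c$ have right
adjoints. A functor is \emph{cocontinuous} if it preserves small colimits and
\emph{conservative} if it reflects isomorphisms. As in \cite{Sz:MM}, an object
$g$ is a \emph{small projective generator} if $\Hom(g,-)\colon\C\to\M_k$ is
faithful and preserves coproducts and cokernels.

\subsection{Bialgebroids}
Let $s\colon R\to A$ and $t\colon R^\op\to A$ be algebra maps with commuting
images. Every right $A$-module, $A$ included, is then an $R$-bimodule by
\begin{equation}\label{eq:bimod}
r\cdot x\cdot r'=x\,t(r)s(r').
\end{equation}

\begin{defi}
A (right) \emph{bialgebroid} over $R$ consists of such $A$, $s$, $t$ and a
comonoid structure $\Delta(a)=a\one\otimes_R a\two$, $\eps\colon A\to R$ on $A$
in $\bim R$, such that
\begin{gather}
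s(r)a\one\otimes_R a\two=a\one\otimes_R t(r)a\two,\tag{B1}\\
\Delta(ab)=a\one b\one\otimes_R a\two b\two,\qquad
\Delta(1)=1\otimes_R1,\tag{B2}\\
\eps\bigl(s(\eps(a))b\bigr)=\eps(ab)=\eps\bigl(t(\eps(a))b\bigr),\qquad
\eps(1)=1_R.\tag{B3}
\end{gather}
\end{defi}

For equivalent formulations see \cite[Section 2]{Sz:MM} and
\cite[Section 3]{Bohm}. The monoidal structure of $\M_A$ is that of $\bim R$,
with $A$ acting on tensor products and on $R$ by
\begin{equation}\label{eq:MA}
(x\otimes_R y)\triangleleft a=xa\one\otimes_R ya\two,\qquad
r\triangleleft a=\eps(s(r)a).
\end{equation}

\subsection{Convolution}
For an object $g$ of $\C$ we write $H=\Hom(g,-)$ and denote the identity of $g$
by $1$. If $\langle g,\gamma,\pi\rangle$ is a comonoid, the convolution of
$x\in Hc$ and $y\in Hd$ is
\[
x*y=(x\boxtimes y)\gamma\ \in H(c\boxtimes d).
\]
Composition binds more tightly than $*$. Functoriality of $\boxtimes$ and the
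comonoid axioms give
\begin{gather}
(f\boxtimes f')(x*y)=fx*f'y,\label{eq:nat}\\
(x*y)*z=x*(y*z),\qquad \pi*x=x=x*\pi.\label{eq:ass}
\end{gather}
Taking some of the objects to be $e$, we see that $*$ makes $T=He$ an algebra,
each $Hc$ a $T$-bimodule and each $Hf$ a bimodule map. The same rules say that
the maps
\[
H_{c,d}\colon Hc\otimes_T Hd\to H(c\boxtimes d),\quad x\otimes_Ty\mapsto x*y,
\qquad H_0=\mathrm{id}_T
\]
are well defined and make $H\colon\C\to\bim T$ a lax monoidal functor.

\begin{defi}
The comonoid $g$ is \emph{strong} if every $H_{c,d}$ is bijective. We do not
assume here that $\C$ is closed.
\end{defi}

\section{The endomorphism bialgebroid}\label{sec:end}

In this section $\C$ is any monoidal category. No colimits are involved.

\begin{lem}\label{lem:yoneda}
Let $U\colon\C\to\bim R$ be a strong monoidal functor whose underlying functor
to $\M_k$ is represented by $g$. Then $g$ has a strong comonoid structure.
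\end{lem}

\begin{proof}
Identify the $k$-modules $Uc$ and $Hc$. Put
$x\bullet y=U_{c,d}(x\otimes_Ry)$, $\gamma=1\bullet1$ and $\pi=U_0(1_R)$.
Naturality of $U_{c,d}$ gives $x\bullet y=(x\boxtimes y)\gamma$. The axioms of
a monoidal functor say that $\bullet$ is associative and that
\begin{equation}\label{eq:unit}
U_0(r)\bullet x=r\cdot x,\qquad x\bullet U_0(r)=x\cdot r.
\end{equation}
In particular $\gamma\bullet1=1\bullet\gamma$ and $\pi\bullet1=1=1\bullet\pi$.
So $\langle g,\gamma,\pi\rangle$ is a comonoid, and $\bullet$ is its
convolution. By \eqref{eq:unit}, the bijective bimodule map $U_0\colon R\to T$
is an algebra isomorphism which matches the actions of $R$ and $T$ on each
$Hc$. Hence $H_{c,d}=U_{c,d}$, which is bijective.
\end{proof}

\begin{pro}\label{pro:end}
If $g$ is a strong comonoid, then $A=\End g$ is a bialgebroid over $T$ and
$H\colon\C\to\M_A$ is strong monoidal.
\end{pro}

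\begin{proof}
For $r\in T$ put $s(r)=1*r$ and $t(r)=r*1$. By \eqref{eq:nat},
\begin{equation}\label{eq:st}
x\,s(r)=x*r,\qquad x\,t(r)=r*x\qquad(x\in Hc).
\end{equation}
With \eqref{eq:ass} this gives $s(\pi)=1=t(\pi)$ and
\[
s(r)s(r')=s(r*r'),\quad t(r')t(r)=t(r*r'),\quad
t(r)s(r')=r*1*r'=s(r')t(r).
\]
It also shows that the bimodule structure \eqref{eq:bimod} of the $A$-module
$Hc$ is the one given by convolution.

The strong monoidal functor $H\colon\C\to\bim T$ takes the comonoid $g$ to a
comonoid $A=Hg$, whose structure maps are determined by
$a\one*a\two=\gamma a$ and $\eps(a)=\pi a$. Compose the first equation with
$x\boxtimes y$, and note that $\pi s(r)=r=\pi t(r)$ by \eqref{eq:st}. We obtain
\begin{align}
(x*y)a&=xa\one*ya\two,\label{eq:key}\\
ra&=\eps(s(r)a)=\eps(t(r)a).\label{eq:key0}
\end{align}

The axioms are instances of these two formulas. Recall that $H_{g,g}$ is
injective. Axiom (B1) is \eqref{eq:key} applied to both sides of
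$s(r)*1=1*t(r)$. Axiom (B2) follows from $\gamma=1*1$ and
\[
\gamma ab=(a\one*a\two)b=a\one b\one*a\two b\two .
\]
Axiom (B3) follows from $\eps(1)=\pi$ and from \eqref{eq:key0} applied to
$(\pi a)b$.

Finally, comparison with \eqref{eq:MA} shows that \eqref{eq:key} and
\eqref{eq:key0} express the $A$-linearity of $H_{c,d}$ and $H_0$. These maps are
natural, invertible and coherent in $\bim T$, hence also in $\M_A$.
\end{proof}

\section{Cocontinuous functors}\label{sec:cocont}

In this section no monoidal structure is involved.

Let $p$ be an object of a cocomplete category, equipped with an algebra map
$A\to\End p$. For a right $A$-module $M$, the object $M\otimes_Ap$ is defined by
\[
\Hom(M\otimes_Ap,\,d)\cong\Hom_A\bigl(M,\Hom(p,d)\bigr),
\]
naturally in $d$. It comes with universal arrows
$\iota_m\colon p\to M\otimes_Ap$ for $m\in M$. To construct it, write $M$ as
the cokernel of a matrix $A^{(J)}\to A^{(I)}$ and take the cokernel of the same
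matrix $p^{(J)}\to p^{(I)}$. In $\M_k$ this is the usual tensor product. A
cocontinuous functor $L$ between cocomplete categories preserves this
construction, so the arrows $L\iota_m$ induce an isomorphism
\begin{equation}\label{eq:can}
M\otimes_ALp\iso L(M\otimes_Ap).
\end{equation}

\begin{pro}\label{pro:cocont}
Let $g$ be an object of a cocomplete category $\C$ such that
$H\colon\C\to\M_k$ is cocontinuous and conservative, and let $A=\End g$. Let
$L,L'\colon\C\to\D$ be cocontinuous functors to a cocomplete category.
\begin{enumerate}
\item[(a)] $H\colon\C\to\M_A$ is an equivalence.
\item[(b)] $L$ has a right adjoint.
\item[(c)] A natural transformation $\theta\colon L\to L'$ is invertible if
$\theta_g$ is.
\end{enumerate}
\end{pro}

\begin{proof}
By definition $-\otimes_Ag$ is left adjoint to $H\colon\C\to\M_A$. The unit
$\eta_M\colon m\mapsto\iota_m$ is the composite
$M\cong M\otimes_AHg\to H(M\otimes_Ag)$, so it is invertible by \eqref{eq:can}.
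The counit $\ev_c\colon Hc\otimes_Ag\to c$ satisfies the triangle identity
$H(\ev_c)\,\eta_{Hc}=\mathrm{id}$. Hence $H(\ev_c)$ is invertible, and so is
$\ev_c$. This proves (a).

Composing \eqref{eq:can} with $L(\ev_c)$ we get an isomorphism
\begin{equation}\label{eq:EW}
Hc\otimes_ALg\iso Lc.
\end{equation}
It is induced by the arrows $Lx$ for $x\in Hc$, so it is natural in both $c$
and $L$. Naturality in $c$ exhibits $L$ as the equivalence $H$ followed by the
left adjoint $-\otimes_ALg$, which proves (b). Naturality in $L$ identifies
$\theta_c$ with $Hc\otimes_A\theta_g$, which proves (c).
\end{proof}

The proposition applies to a small projective generator of a cocomplete Abelian
category. Indeed, $H$ preserves coproducts and cokernels, so it is cocontinuous.
Being faithful, it reflects monomorphisms and epimorphisms, and therefore
isomorphisms.

\section{Module categories of bialgebroids}

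We need two elementary facts about monads \cite[Sections 4.1 and 4.3]{Borceux}:
a monadic functor is conservative, and the algebras of a cocontinuous monad on a
cocomplete category form a cocomplete category.

\begin{thm}[Szlach\'anyi]\label{thm:main}
Let $\C$ be a $k$-linear monoidal category. Each of the following properties
implies the other three.
\begin{enumerate}
\item $\C$ is monoidally equivalent to $\M_A$ for some bialgebroid $A$.
\item For some algebra $R$ there is a strong monoidal functor
$U\colon\C\to\bim R$ which is monadic and has a right adjoint.
\item $\C$ is cocomplete and Abelian, and some small projective generator of
$\C$ carries a strong comonoid structure.
\item $\C$ is cocomplete, Abelian and closed, and some small projective
generator $g$ carries a comonoid structure for which
\[
H_{g,g}\colon\End g\otimes_T\End g\to\Hom(g,g\boxtimes g)
\]
is an isomorphism of $T$-bimodules.
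\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $R$ be the base of $A$ and put $R^e=R^\op\otimes R$.
The strict monoidal forgetful functor $\M_A\to\bim R=\M_{R^e}$ is a restriction
of scalars. So it is monadic, with monad $-\otimes_{R^e}A$, and it has the right
adjoint $\Hom_{R^e}(A,-)$. Compose it with the given equivalence.

$(2)\Rightarrow(3)$. Let $F$ be left adjoint to $U$ and put $g=F(R^e)$. Then
$Hc\cong\Hom_{R^e}(R^e,Uc)\cong Uc$ as $k$-modules, naturally in $c$. So $g$ is
a strong comonoid by Lemma~\ref{lem:yoneda}, and $H$ is cocontinuous and
conservative because $U$ is. The monad $UF$ is a composite of left adjoints, so
$\C$ is cocomplete. By Proposition~\ref{pro:cocont}(a), $H\colon\C\to\M_{\End g}$
is an equivalence. Hence $\C$ is Abelian and $g$ is a small projective
generator.

$(3)\Rightarrow(4)$. Only closedness is in question. The functor
$H(c\boxtimes-)\cong Hc\otimes_TH(-)$ is cocontinuous. Since $\C$ is cocomplete
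and $H$ is cocontinuous and conservative, $H$ reflects colimits. Thus
$c\boxtimes-$ is cocontinuous, and it has a right adjoint by
Proposition~\ref{pro:cocont}(b). The same argument applies to $-\boxtimes c$.

$(4)\Rightarrow(1)$. As $\C$ is closed, the $k$-modules $Hc\otimes_THd$ and
$H(c\boxtimes d)$ both depend cocontinuously on each variable. By
Proposition~\ref{pro:cocont}(c), invertibility passes from $H_{g,g}$ to all
$H_{c,g}$, and from these to all $H_{c,d}$. So $g$ is strong. By
Proposition~\ref{pro:end}, $A=\End g$ is a bialgebroid and $H\colon\C\to\M_A$
is strong monoidal. It is an equivalence by Proposition~\ref{pro:cocont}(a),
hence a monoidal equivalence.
\end{proof}

Proposition~\ref{pro:cocont}(a) also gives the following variant at once.

\begin{cor}
The word ``Abelian'' may be deleted from (3) and (4), provided that
$\Hom(g,-)$ is required to be conservative instead of faithful.
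\end{cor}

\section{An example}\label{sec:ex}

We show that Theorem~\ref{thm:main} becomes false if in (4) only the functors
$-\boxtimes c$ are required to have right adjoints.

Let $k=\ZZ$ and let $\C$ be the category of pairs $V=(V_0,V_1)$ of Abelian
groups. For an Abelian group $X$ let $\tau_0X=X$, and let $\tau_1X$ be $X$
modulo its torsion subgroup. Consider the graded tensor product and its quotient
\[
(V\otimes W)_n=\bigoplus_{\max(i,j)=n}V_i\otimes W_j,\qquad
(V\boxtimes W)_n=\bigoplus_{\max(i,j)=n}V_i\otimes\tau_iW_j .
\]
The surjection $X\otimes Y\to\tau_1X\otimes\tau_1Y$ has torsion kernel and
torsion-free image, so $\tau_i(X\otimes Y)=\tau_iX\otimes\tau_iY$. Consequently
both bracketings of $V\boxtimes W\boxtimes Z$ are the same quotient of
$V\otimes W\otimes Z$, with summands
$V_i\otimes\tau_iW_j\otimes\tau_{\max(i,j)}Z_l$. The coherence isomorphisms of
$\otimes$ therefore descend to $\boxtimes$, together with the pentagon and
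triangle identities. The unit is $e=(\ZZ,0)$.

The small projective generator $g=(\ZZ,\ZZ)$ represents the functor
$V\mapsto V_0\oplus V_1$, which is strong monoidal for $\otimes$. By
Lemma~\ref{lem:yoneda} it is a strong comonoid for $\otimes$. The two monoidal
structures agree on torsion-free objects, so $g$ is also a comonoid for
$\boxtimes$, and $H_{g,g}$ remains bijective. Each $-\boxtimes W$ is
cocontinuous, so it has a right adjoint by Proposition~\ref{pro:cocont}(b).

On the other hand, $(0,\ZZ)\boxtimes(X,0)=(0,\tau_1X)$. So
$(0,\ZZ)\boxtimes-$ does not preserve the cokernel of $2\colon e\to e$. Thus
$\langle\C,\boxtimes,e\rangle$ is not closed, and by Theorem~\ref{thm:main} it is
not monoidally equivalent to the module category of any bialgebroid.

\end{document}
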